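\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Recurrence for products of minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer a question of Bergelson, Hindman and McCutcheon by showing that, in
any infinite group, the quotient sets of two syndetic sets have infinite
intersection. Equivalently, a product of two minimal flows is non-wandering.
There is a counterpart for stationary actions. For three or more factors the
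statement can fail, and we show that the Furstenberg boundary decides when it
does.
\end{abstract}

\maketitle

\tableofcontents \setcounter{secnumdepth}{1}

\section*{Introduction}

One of the oldest combinatorial forms of Poincar\'e's recurrence theorem says
that the difference sets of large sets of integers cannot avoid one another:

\begin{theorem}\label{thm:Z}
If $A_1,\dots,A_k\subset\Z$ have bounded gaps, then the set
$(A_1-A_1)\cap\dots\cap(A_k-A_k)$ is infinite.
\end{theorem}

In an arbitrary group $G$ we replace $A-A$ by the \emph{quotient set}
$AA^{-1}$, and ``bounded gaps'' acquires two meanings. If $G$ is covered by
finitely many right translates of each $A_i$, the theorem survives by the
pigeonhole principle: whenever $g$ and $h$ lie in the same right translate of
$A_i$ we have $gh^{-1}\in A_iA_i^{-1}$. The other meaning is the one which
occurs in dynamics, where it describes the visits of a point to an open set.

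\begin{definition}
A set $A\subset G$ is \emph{syndetic} if there is a finite $F\subset G$ such
that $Fx\cap A\neq\emptyset$ for every $x\in G$. We call $F$ a \emph{witness}
for $A$.
\end{definition}

Bergelson, Hindman and McCutcheon \cite{BHM}, who call such sets right
syndetic, asked the following question. \emph{If $A$ and $B$ are syndetic
subsets of an infinite group, must $AA^{-1}\cap BB^{-1}$ contain an element
other than the identity?} For an amenable group the answer is yes, for any
number of sets, since Poincar\'e's theorem applies to a product of invariant
measures. As far as we know the general case has remained open.

No argument which works for any number of sets can succeed. Let $G$ be the
free group on $a,b$, and for $c\in\{a^{\pm1},b^{\pm1}\}$ let $W_c$ be the set
of reduced words beginning with $c$. This set has the witness $\{c,cd\}$,
where $d$ is a letter other than $c^{\pm1}$. Suppose that $g\ne e$ and that
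both $u$ and $gu$ lie in $W_c$. If $g$ does not begin with $c$, it must cancel
completely in the product $gu$, and then $g^{-1}$ begins with $c$. Thus
\begin{equation}\label{eq:free}
W_cW_c^{-1}\subset\{e\}\cup W_c\cup W_c^{-1}.
\end{equation}
A word has only two ends, so the quotient sets of $W_a$, $W_b$ and
$W_{a^{-1}}$ have nothing in common but $e$.

We shall see that two sets always have many common quotients.

\begin{theorem}\label{thm:main}
If $A$ and $B$ are syndetic subsets of an infinite group $G$, then
$AA^{-1}\cap BB^{-1}$ has the cardinality of $G$.
\end{theorem}

Section \ref{sec:two} proves a sharper, quantitative statement. The argument
is elementary: we cut a random word in two, test one part against $A$ and the
other against $B$, and use the independence of the parts. In Section
\ref{sec:stat} the same device gives a recurrence theorem for the product of
two stationary actions. In Section \ref{sec:bdry} we show that the assertion
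for $k$ sets is equivalent to recurrence in the $k$-th power of the
Furstenberg boundary of $G$. We deduce in Section \ref{sec:many} that it can
fail only if $G$ is $C^*$-simple modulo a finite normal subgroup.

The closest earlier result is the theorem of Furstenberg and Glasner
\cite{FG} that a single stationary action has the Poincar\'e recurrence
property. Two techniques of that paper are used in Sections \ref{sec:bdry} and
\ref{sec:many}: recurrence is lifted from a boundary by means of an
equivariant family of measures, and it is produced on the boundary by
contraction and conjugation. Stationary measures were applied to product sets
in non-amenable groups by Bj\"orklund and Fish \cite{BF}. Pairing a random
walk with its reflection is the idea behind Kaimanovich's double ergodicity
theorem for Poisson boundaries \cite{Ka}; see also \cite{Bj}.

Throughout, $G$ is an infinite discrete group with identity $e$. It is assumed
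countable only in Section \ref{sec:stat}.

\section{Common quotients of two syndetic sets}\label{sec:two}

In this section $A$ and $B$ are syndetic sets with witnesses $F$ and $H$
respectively, and we write
$$
m=|F|,\qquad n=|H|,\qquad r=mn,\qquad D=AA^{-1}\cap BB^{-1}.
$$

\begin{theorem}\label{thm:two}
There is a set $K\subset G$ with $|K|\le mr^{r}$ such that $G=KDH$.
\end{theorem}

Since $K$ and $H$ are finite, this implies Theorem \ref{thm:main}. The main
step is the following lemma.

\begin{lemma}\label{lem:cut}
For any $g_1,\dots,g_r\in G$ there are indices $1\le i\le j\le r$ and elements
$f_i,\dots,f_j\in F$, $h_i,\dots,h_j\in H$ with
$$
(f_ig_ih_i^{-1})(f_{i+1}g_{i+1}h_{i+1}^{-1})\cdots(f_jg_jh_j^{-1})\in D.
$$
\end{lemma}

\begin{proof}
Put $g_0=g_{r+1}=e$. For $0\le t\le r+1$ choose $f_t\in F$ and $h_t\in H$
uniformly at random, all choices being independent, and let
$\xi_t=f_tg_th_t^{-1}$. For $0\le t\le r$ define
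$$
a_t=\xi_{t+1}\xi_{t+2}\cdots\xi_{r+1},\qquad
b_t=(\xi_0\xi_1\cdots\xi_t)^{-1}.
$$
We have $a_t=f_{t+1}x$, where $x$ is independent of $f_{t+1}$. As $F$ is a
witness for $A$, it follows that $P(a_t\in A)\ge1/m$. Likewise $b_t=h_ty$,
where $y$ is independent of $h_t$, and so $P(b_t\in B)\ge1/n$.

Call $t$ \emph{good} if $a_t\in A$ and $b_t\in B$. The variables $a_t$ and
$b_t$ are independent, so $t$ is good with probability at least $1/r$. The
expected number of good indices is therefore at least $(r+1)/r>1$, and for
some outcome there are two good indices $s<t$. For this outcome
$$
\xi_{s+1}\cdots\xi_t=a_sa_t^{-1}=b_sb_t^{-1}\in D.
$$
Take $i=s+1$ and $j=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We try to choose $g_1,\dots,g_r$ in succession. Given $g_1,\dots,g_{j-1}$, let
$K_j$ consist of the inverses of all the products
$$
(f_ig_ih_i^{-1})\cdots(f_{j-1}g_{j-1}h_{j-1}^{-1})f_j,
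\qquad 1\le i\le j,\quad f_t\in F,\quad h_t\in H;
$$
for $i=j$ the product is just $f_j$. Then
$$
|K_j|\le m(1+r+\dots+r^{j-1})\le mr^r.
$$
If $G=K_jDH$ we are done. Otherwise we choose $g_j\notin K_jDH$, and this
ensures that none of the products in Lemma \ref{lem:cut} which end with the
index $j$ belongs to $D$. By the lemma, the choice cannot be made for all
$j\le r$.
\end{proof}

Translates on both sides are needed. In the free group take $A=W_a$ and
$B=W_b$. By \eqref{eq:free} every element of $D$ other than $e$ begins with
$a$ or $b$ and ends with $a^{-1}$ or $b^{-1}$. Hence, for any finite $K$ and
all large $l$, we have $a^l\notin KD$ and $a^{-l}\notin DK$.

\section{Recurrence for products of stationary actions}\label{sec:stat}

Let $G$ be countable, and let $\mu$ be a probability measure on $G$ whose
support generates an infinite subgroup. Its reflection is
$\check\mu(g)=\mu(g^{-1})$. If $G$ acts measurably on a space $X$, a
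probability measure $\nu$ on $X$ is \emph{$\mu$-stationary} when
$\sum_g\mu(g)\,g\nu=\nu$.

\begin{theorem}\label{thm:stat}
Let $\nu$ be a $\mu$-stationary measure on $X$ and let $\eta$ be a
$\check\mu$-stationary measure on $Y$. Let $G$ act diagonally on $X\times Y$,
and let $E\subset X\times Y$ be measurable. Then for $\nu\times\eta$ almost
every $z\in E$ there are infinitely many $g\in G$ with $gz\in E$.
\end{theorem}

When $Y$ is a point we recover the recurrence theorem of \cite{FG}. For
symmetric $\mu$ the theorem applies to any two stationary actions, although
the product of their measures is in general not stationary. We need a standard
fact about return probabilities.

\begin{lemma}\label{lem:return}
The averages $\frac1{N+1}\sum_{t=0}^N\mu^{*t}(e)$ tend to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the left regular representation of $G$ and let
$T=\sum_g\mu(g)\lambda_g$, so that
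$\mu^{*t}(e)=\langle T^t\delta_e,\delta_e\rangle$. By the strict convexity of
$\ell^2(G)$, a vector fixed by $T$ is fixed by $\lambda_g$ for every $g$ in
the support of $\mu$. It is then constant on the cosets of an infinite
subgroup, and so it vanishes. Now apply the mean ergodic theorem to the
contraction $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
For $M\ge1$ let $E_M$ be the measurable set of those $z\in E$ for which at
most $M$ elements $g$ satisfy $gz\in E$. We must show that
$c=(\nu\times\eta)(E_M)$ is zero.

Fix $N$. Let $x,y,\xi_1,\dots,\xi_N$ be independent, with $x$ distributed
according to $\nu$, $y$ according to $\eta$, and each $\xi_t$ according to
$\mu$. For $0\le t\le N$ put $w_t=\xi_1\cdots\xi_t$ and
$$
Z_t=(\xi_{t+1}\cdots\xi_N\,x,\ \xi_t^{-1}\cdots\xi_1^{-1}\,y).
$$
By stationarity the two coordinates of $Z_t$ have the distributions $\nu$ and
$\eta$, and they are independent. So every $Z_t$ has the distribution
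$\nu\times\eta$. On the other hand $Z_t=w_t^{-1}Z_0$, so these points lie on a
single orbit.

Let $I=\{t: Z_t\in E_M\}$; then $\E|I|=(N+1)c$. For $s,t\in I$ we have
$w_t^{-1}w_sZ_s=Z_t\in E$. Holding $s$ fixed, we see that $w_t$ takes at most
$M$ values as $t$ ranges over $I$. The Cauchy--Schwarz inequality gives
$$
|I|^2\le M\,\big|\{(s,t):0\le s,t\le N,\ w_s=w_t\}\big|.
$$
Since $P(w_s=w_t)=\mu^{*|s-t|}(e)$, taking expectations yields
$$
(N+1)^2c^2\le\E|I|^2\le 2M(N+1)\sum_{t=0}^N\mu^{*t}(e).
$$
By Lemma \ref{lem:return}, $c=0$.
\end{proof}

The product of a stationary action with a measure preserving one is
stationary, so any finite number of measure preserving factors may be added in
Theorem \ref{thm:stat}. A third stationary factor may not. The uniform measure
on the infinite reduced words in $a,b$ is stationary for the simple random
walk. By the argument for \eqref{eq:free}, the product of the three cylinder
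sets with first letters $a$, $b$, $a^{-1}$ is disjoint from its translate by
any $g\neq e$.

\section{A reduction to the Furstenberg boundary}\label{sec:bdry}

To treat any number of sets we first restate the problem in the language of
topological dynamics.

\subsection{Syndetic sets and minimal flows}

A \emph{flow} is a compact Hausdorff space on which $G$ acts by
homeomorphisms, and it is \emph{minimal} if all its orbits are dense. Products
of flows carry the diagonal action. For an open set $U$ we write
$$
N(U)=\{g\in G: U\cap g^{-1}U\ne\emptyset\}.
$$
A flow is \emph{non-wandering} if $N(U)$ is infinite for every non-empty open
set $U$.

\begin{definition}
The group $G$ is \emph{$k$-recurrent} if the set
$A_1A_1^{-1}\cap\dots\cap A_kA_k^{-1}$ is infinite for all syndetic sets
$A_1,\dots,A_k\subset G$.
\end{definition}

\begin{prop}\label{prop:dict}
The group $G$ is $k$-recurrent if and only if every product of $k$ minimal
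flows is non-wandering.
\end{prop}

\begin{proof}
Since $N(U_1\times\dots\times U_k)=\bigcap_iN(U_i)$, it is enough to compare
quotient sets and return sets one factor at a time.

Let $U$ be a non-empty open subset of a minimal flow $X$ and let $x\in X$.
Finitely many translates of $U$ cover $X$, so $A=\{g:gx\in U\}$ is syndetic.
Clearly $AA^{-1}\subset N(U)$.

Conversely let $A$ be syndetic with witness $F$. Let $G$ act on $\{0,1\}^G$ by
$(hx)(g)=x(gh)$, let $X$ be a minimal subflow of the orbit closure of
$\mathbf 1_A$, and put $U=\{x\in X:x(e)=1\}$. Every point of the orbit closure
takes the value $1$ somewhere on $F$, so $U$ is not empty. If $g\in N(U)$,
some $x\in X$ has $x(e)=x(g)=1$. The same then holds for some translate
$h\mathbf 1_A$, which means that $h\in A$ and $gh\in A$. Thus
$N(U)\subset AA^{-1}$.
\end{proof}

For a sequence $g_1,g_2,\dots$ in $G$, let $S_l$ denote the set of products
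$g_{i_1}\cdots g_{i_p}$ with $i_1<\dots<i_p\le l$, the empty product $e$
included.

\begin{lemma}\label{lem:ip}
Let $V$ be a non-empty open subset of a non-wandering flow. There is a
sequence $g_1,g_2,\dots$ such that, for every $l$, we have $|S_l|=2^l$ and the
set $V_l=\bigcap_{s\in S_l}s^{-1}V$ is not empty. In particular
$S_l\subset N(V)$.
\end{lemma}

\begin{proof}
Begin with $S_0=\{e\}$ and $V_0=V$, and choose $g_{l+1}$ in the infinite set
$N(V_l)$ but outside $S_l^{-1}S_l$. Then $S_{l+1}$ is the disjoint union of
$S_l$ and $S_lg_{l+1}$, and $V_{l+1}=V_l\cap g_{l+1}^{-1}V_l\neq\emptyset$.
\end{proof}

\begin{cor}
The product of any two minimal flows of $G$ is non-wandering. If $A$ and $B$
are syndetic, then $D=AA^{-1}\cap BB^{-1}$ contains all the ordered finite
products of an infinite sequence, and these products are distinct. Moreover,
if $G$ is covered by finitely many right translates of each of the sets
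$C_1,\dots,C_p$, then $D\cap C_1C_1^{-1}\cap\dots\cap C_pC_p^{-1}$ is
infinite.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main} and Proposition
\ref{prop:dict}. The proof of that proposition gives a non-empty open set $V$
in a product of two minimal flows with $N(V)\subset D$, so Lemma \ref{lem:ip}
gives the second.

For the third put $q_l=(g_1\cdots g_l)^{-1}$. These elements are distinct, and
$q_iq_j^{-1}=g_{i+1}\cdots g_j\in D$ for $i<j$. Pass to an infinite
subsequence which, for each $t\le p$, stays in a single right translate of
$C_t$. Along it $q_iq_j^{-1}\in C_tC_t^{-1}$ for all $t$.
\end{proof}

\subsection{Boundaries}

Let $\Pcal(X)$ be the space of regular Borel probability measures on $X$, with
the weak$^*$ topology. A minimal flow $X$ is a \emph{boundary} if the orbit
closure of every measure in $\Pcal(X)$ contains a point mass. Applying this to
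the uniform measure on a finite set, we see that every finite subset of a
boundary can be moved into any given non-empty open set.

We use the following classical result; see \cite{Fu} and
\cite[Chapter III]{Gl}.

\begin{theorem}\label{thm:univ}
There is a universal boundary $\partial G$, the Furstenberg boundary of $G$.
For every flow $X$ there is a continuous map $b\mapsto\lambda_b$ from
$\partial G$ to $\Pcal(X)$ with $\lambda_{gb}=g\lambda_b$ for all $g\in G$ and
$b\in\partial G$.
\end{theorem}

\subsection{The reduction theorem}

A single flow is enough to test $k$-recurrence.

\begin{theorem}\label{thm:red}
The group $G$ is $k$-recurrent if and only if the flow $(\partial G)^k$ is
non-wandering.
\end{theorem}

\begin{proof}
Necessity is contained in Proposition \ref{prop:dict}. Assume then that
$(\partial G)^k$ is non-wandering. Let $U_i$ be a non-empty open subset of a
minimal flow $X_i$, for $1\le i\le k$, and let $U=U_1\times\dots\times U_k$.
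Given a finite symmetric set $L\subset G$ containing $e$, we shall find an
element of $N(U)$ outside $L$.

Let $\lambda^i:\partial G\to\Pcal(X_i)$ be as in Theorem \ref{thm:univ}.
Finitely many translates of $U_i$ cover $X_i$, so by equivariance
$\lambda^i_b(U_i)>0$ for some $b$. The function $b\mapsto\lambda^i_b(U_i)$ is
lower semicontinuous. Hence there is $\delta>0$ such that all the sets
$$
O_i=\{b\in\partial G:\lambda^i_b(U_i)>\delta\}
$$
are open and non-empty. Lemma \ref{lem:ip}, applied to
$O_1\times\dots\times O_k$, gives a finite set $S\subset G$ with
$|S|>|L|\delta^{-k}$ and a point $(b_1,\dots,b_k)$ such that $sb_i\in O_i$ for
all $s\in S$ and all $i$.

Let $R$ be a maximal subset of $S$ with $s's^{-1}\notin L$ for all distinct
$s,s'\in R$. Then $S\subset LR$, and so $|R|>\delta^{-k}$. Consider the
product measure $\sigma=\lambda^1_{b_1}\times\dots\times\lambda^k_{b_k}$. For
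$s\in R$ we have
$$
\sigma(s^{-1}U)=\prod_{i=1}^k\lambda^i_{sb_i}(U_i)>\delta^k.
$$
The sets $s^{-1}U$, $s\in R$, therefore cannot be pairwise disjoint. If
$s^{-1}U$ meets $s'^{-1}U$, with $s\ne s'$, then $s's^{-1}\in N(U)\setminus L$.
\end{proof}

\section{Three or more syndetic sets}\label{sec:many}

By Theorem \ref{thm:main} every infinite group is $2$-recurrent. We now look
at what happens beyond this point. The example in the introduction is an
instance of a general phenomenon.

\begin{prop}
A non-elementary convergence group, and in particular a non-elementary
hyperbolic group, is not $3$-recurrent.
\end{prop}

\begin{proof}
The limit set $\Lambda$ of such a group is an infinite minimal flow, and the
action on the open subset of $\Lambda^3$ formed by the triples of distinct
points is properly discontinuous; see \cite{Bo}. So a small neighborhood $U$
of such a triple has $N(U)$ finite, and Proposition \ref{prop:dict} applies.
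\end{proof}

In the other direction, a failure of recurrence places a strong restriction on
the group. Recall that a group is \emph{$C^*$-simple} if its reduced
$C^*$-algebra is simple. An action is \emph{topologically free} if no element
other than $e$ fixes a non-empty open set pointwise. By the theorem of
Kalantar and Kennedy \cite{KK}, a discrete group is $C^*$-simple if and only
if it acts topologically freely on some boundary.

\begin{theorem}\label{thm:simple}
If $G$ fails to be $k$-recurrent for some $k$, then $G$ has a finite normal
subgroup $Q$ such that $G/Q$ is $C^*$-simple.
\end{theorem}

\begin{proof}
For a finite set $T\subset\partial G$ let $G_T$ be its pointwise stabilizer.
By Theorem \ref{thm:red} some non-empty open set $V\subset(\partial G)^k$ has
$N(V)$ finite. The stabilizer of a point of $V$ is contained in $N(V)$, so
some $G_T$ is finite. Choose $T$ so that $G_T$ has the least possible order.
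Then $G_T=G_{T\cup\{b\}}$ for every $b\in\partial G$. Thus $Q=G_T$ is the
kernel of the action on $\partial G$, and it is a finite normal subgroup.

Suppose that $g$ fixes a non-empty open set $O\subset\partial G$ pointwise.
Choose $h\in G$ with $hT\subset O$. Then $h^{-1}gh\in G_T=Q$, and so $g\in Q$.
Hence $G/Q$ acts topologically freely on its boundary $\partial G$.
\end{proof}

Thus Theorem \ref{thm:Z} holds in full, with syndetic sets and their quotient
sets, in every infinite group that has no $C^*$-simple quotient with finite
kernel. The converse of Theorem \ref{thm:simple} is false.

\begin{example}
Let $G$ be the direct sum of countably many free groups of rank two. It acts
topologically freely on the product of their spaces of ends, which is a
boundary, and so it is $C^*$-simple. Let $A_1,\dots,A_k$ be syndetic, with
witnesses $F_1,\dots,F_k$. The centralizer $Z$ of $F_1\cup\dots\cup F_k$ is
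infinite. To each $z\in Z$ assign elements $f_i\in F_i$ with $f_iz\in A_i$.
Infinitely many $z$ receive the same $k$-tuple, and for any two of them
$$
z'z^{-1}=(f_iz')(f_iz)^{-1}\in A_iA_i^{-1},\qquad 1\le i\le k.
$$
Hence $G$ is $k$-recurrent for every $k$.
\end{example}

We do not know whether a $3$-recurrent group must be $k$-recurrent for all
$k$.

\end{document}
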